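\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof}\ }
  {\hfill\rule{.1in}{.1in}\par\medskip}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb P^1}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Hyp}{{\mathbf H^3}}
\newcommand{\tE}{\widetilde E}
\newcommand{\deebar}{\overline\partial}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}

\title{A short proof of Nash's vanishing theorems\\
for monopole spectral curves}
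\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nash's construction of monopole moduli spaces by deforming the spectral
curve rests on two cohomology vanishing theorems, one Euclidean and one
hyperbolic. We prove both by a single short argument, valid for every
charge and mass and without assuming that the curve is smooth. As in the
original proof, a section on the curve is turned into a solution of a
Laplace equation, and the difficulty is to show that this solution decays.
We obtain the decay from the fact that a distant ball subtends a small
solid angle.
\end{abstract}

\section{Overview and statement of results}

\subsection{A brief introduction to spectral curves}

An $SU(2)$ monopole can be described in terms of the complex surface of
oriented lines in space. It gives rise to a holomorphic bundle $\tE$ on this
surface and to a compact curve $S$, the spectral curve, from which the
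monopole can be recovered. For $\R^3$ this is due to Hitchin \cite{H82}.
For hyperbolic space it is due to Atiyah \cite{A} when the mass is integral,
and to Murray and Singer \cite{MS} in general.

Hitchin went on to prove a vanishing theorem for certain line bundles on $S$
\cite{H83}. His method was to convert a section into a solution of a
covariant Laplace equation by the Penrose transform, to show that the
solution decays, and to apply the maximum principle. Murray, Norbury and
Singer \cite{MNS} proved the hyperbolic counterpart.

Nash \cite{N06,N07} then showed how to obtain the moduli space of monopoles
as a space of deformations of a lift of $S$ to a complex $3$-manifold. The
normal bundle of the lift is a twist of $\tE|_S$, and the construction
depends on a vanishing theorem for this rank two bundle. The theorem shows
that the deformations are unobstructed, that they form a family of the right
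dimension, and that the natural skew pairings are non-degenerate. Bielawski
and Schwachh\"ofer \cite{BS} later built their pluricomplex geometry of
hyperbolic monopoles on this construction. We know of no proof of the
vanishing theorems other than Nash's.

\subsection{Summary of results}

We give a new proof of the following, which combines theorems 3.2.8 and
3.3.2 of the thesis \cite{N06}. The notation is recalled in section
\ref{defs}.

\medskip\noindent
{\bf Theorem \ref{main}.} {\sl For every $SU(2)$ monopole of charge $k$,
with twistor bundle $\tE$ and spectral curve $S$,}
\begin{align*}
 H^0(S,\tE L(k-2))&=0 &&\text{\sl on $\R^3$,}\\
 H^0(S,\tE L^m(k-1,-1))&=0 &&\text{\sl on $\Hyp$, for any mass $m>0$.}
\end{align*}

We keep Hitchin's method, including his use of two Dolbeault representatives
$\theta^\pm$ for one class, each adapted to one end of a line. We also keep
Nash's idea of working in $\Sym^2\tE$, and his argument that the class
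determines the section. What is new is the proof of decay, which is where
almost all of the work in \cite{N06} lies.

There the section is first projected to a line bundle and extended to a
polynomial, in order to produce representatives for which Hitchin's
exponential estimates hold. The price is that $\theta^+-\theta^-$ is
$\deebar$ of a section without compact support, which leaves a boundary
integral. Controlling it takes an explicit matrix computation, upper and
lower bounds for polynomials, and a uniform analysis of scattering along
distant lines by an integral equation.

None of these steps, nor the exponential estimates, is needed. We simply cut
off the poles of the section. Then everything has compact support and there
is no boundary integral. At a point of $\R^3$ at distance $r$ from the
origin, the Penrose transform is the integral of a quantity of size $O(r)$
over a solid angle $O(r^{-2})$, so it is $O(r^{-1})$. In hyperbolic space
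the same holds with $\sinh r$ in place of $r$. Representatives of this
simpler kind are mentioned in \cite[remark 3.2.10]{N06}, but are set aside
there as giving only a bounded solution.

Section \ref{defs} states the standard twistor theory that we use, all of
which predates \cite{N06}. Section \ref{vanishing} contains the whole proof.

\section{Definitions and elementary properties}\label{defs}

\subsection{Monopoles and lines}

Let $X$ be $\R^3$ or $\Hyp$, with curvature $-\lambda$ where $\lambda=0$ or
$1$. Put $\sn t=t$ in the first case and $\sn t=\sinh t$ in the second. Fix
$O\in X$ and let $r$ denote distance from $O$.

A monopole is a solution $(\nabla,\Phi)$ of the Bogomolny equations
$F_\nabla=*\nabla\Phi$ on an $SU(2)$ bundle $E\to X$, subject to the usual
boundary conditions \cite{H82,MS}. It has a charge $k\ge1$ and a mass $m>0$,
normalised to $m=1$ on $\R^3$. If $\pm ih$ are the eigenvalues of $\Phi$,
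with $h\ge0$, the boundary conditions give
\begin{equation}\label{bc}
 h\to m,\qquad \|\nabla(\Phi/h)\|=O(r^{-2})\qquad\text{as }r\to\infty .
\end{equation}
(On $\Hyp$ the second quantity is in fact exponentially small.)

By a line we mean an oriented geodesic $\gamma$, parameterised by arc length
so that $\gamma(0)$ is nearest to $O$. Thus $r(\gamma(t))\ge|t|$. The lines
form a complex surface $Z$. Its tangent vectors at $\gamma$ are the normal
Jacobi fields $J$, and we measure them by
$\|J\|_Z^2=\|J(0)\|^2+\|\dot J(0)\|^2$. The lines through $x\in X$ form a
rational curve $P_x\subset Z$. We identify it with the unit sphere in $T_xX$
and give it the round metric.

Let $\kappa$ be the holomorphic Hermitian line bundle on $Z$ whose fibre at
$\gamma$ is dual to the space of parallel normal vector fields along
$\gamma$. Evaluation at $x$ identifies $\kappa|_{P_x}$ isometrically with
the canonical bundle of $P_x$. In particular $\kappa$ has degree $-2$ on
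every $P_x$, so $H^0(Z,\kappa)=0$.

\begin{proposition}[\cite{H82,MS}]\label{twistor}
The solutions of $(\nabla_{\dot\gamma}-i\Phi)f=0$ along the lines $\gamma$
form a rank two holomorphic bundle $\tE\to Z$ with a holomorphic symplectic
form $\langle\,,\rangle$. Evaluation at $x$ trivialises $\tE|_{P_x}$
holomorphically. The solutions tending to zero as $t\to\pm\infty$ form
holomorphic line subbundles $L^\pm$. The restriction of $\langle\,,\rangle$
to $L^+\otimes L^-$ vanishes on a compact divisor $S$, the spectral curve.
\end{proposition}

Thus $\cO(S)=(L^+L^-)^*$. We allow $S$ to be singular or non-reduced. The
same references identify $L^\pm$ as follows.

\subsection{The Euclidean case}

Here $Z=\T=T\CP$, and $L^a$ is the line bundle with transition function
$e^{-a\eta/\zeta}$. The parallel normal fields are the tangents to the
fibres of $\T\to\CP$. We have
\[
 \kappa=\cO(-2),\qquad L^+=L(-k),\qquad L^-=L^{-1}(-k).
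\]
By \cite{H83}, $H^0(\T,L^a(n))=0$ for all $a\ne0$ and all integers $n$. This
applies to $(L^\pm)^{-2}\kappa=L^{\mp2}(2k-2)$.

\subsection{The hyperbolic case}

Here $Z=\Q$ is the complement of the anti-diagonal in $\CP\times\CP$, and
$L=\cO(1,-1)$, whose real powers are defined on $\Q$. The summands of
$T\Q=\cO(2,0)\oplus\cO(0,2)$ consist of the Jacobi fields $e^{\pm t}v$ with
$v$ parallel, so their product is $\kappa^{-2}$. We have
\[
 \kappa=\cO(-1,-1),\qquad L^+=L^m(0,-k),\qquad L^-=L^{-m}(-k,0).
\]
By \cite{MNS}, $H^0(\Q,L^a(n,0))=0$ for $a>0$ and integers $n\ge0$.
Exchanging the factors gives the same for $L^{-a}(0,n)$. This applies to
$(L^-)^{-2}\kappa=L^{2m+1}(2k-2,0)$ and
$(L^+)^{-2}\kappa=L^{-2m-1}(0,2k-2)$.

\subsection{The Penrose transform}

From now on the two cases are treated together. In both we have just seen
that
\begin{equation}\label{nosections}
 H^0(Z,(L^\pm)^{-2}\kappa)=0 .
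\end{equation}

\begin{definition}
Let $V=\Sym^2\tE\otimes\kappa$. Let $V^\pm\subset V$ be the subbundle of
symmetric products $e\cdot f$ with $e\in L^\pm$ and $f\in\tE\otimes\kappa$.
\end{definition}

Then
\begin{equation}\label{bundles}
 V/V^\pm\simeq(L^\pm)^{-2}\kappa,\qquad
 V^+(S)\simeq\tE\,(L^-)^*\kappa .
\end{equation}
The second bundle is $\tE L(k-2)$ on $\T$ and $\tE L^m(k-1,-1)$ on $\Q$, so
our goal is to show that $H^0(S,V^+(S))=0$.

An element $\Psi\in V_\gamma$ has a value
$\Psi(t)\in\Sym^2E_{\gamma(t)}\otimes\kappa_\gamma$ at each point of
$\gamma$. We give $V$ the norm $\|\Psi(0)\|$. If
$\theta\in\Omega^{0,1}(Z,V)$, then restricting to $P_x$ and evaluating at
$x$ gives a $(1,1)$-form on $P_x$ with values in $\Sym^2E_x$. We write
$\int_{P_x}\theta$ for its integral.

\begin{proposition}[Penrose transform, \cite{H80,H83,MNS}]\label{penrose}
Let $\theta\in\Omega^{0,1}(Z,V)$ be $\deebar$-closed. The section
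$\phi(x)=\int_{P_x}\theta$ of $\Sym^2E$ satisfies
\begin{equation}\label{laplace}
 \nabla^*\nabla\phi+\Phi^*\Phi\phi=\lambda\phi ,
\end{equation}
and it vanishes identically only if $\theta$ is $\deebar$-exact.
\end{proposition}

This is the translation-invariant case of the Penrose transform for the
conformal Laplacian on $X\times\R$. It holds for any solution of the
Bogomolny equations and does not involve boundary conditions.

\section{The vanishing theorems}\label{vanishing}

We need three lemmas. The first says that, along a line, the decay of one
solution makes up for the growth of any other. It is a weak form of
Levinson's classical asymptotics for linear systems, which we prove
directly.

\begin{lemma}\label{growth}
There is a constant $C$ such that $\|\Psi(t)\|\le C\|\Psi(0)\|$ for every
line $\gamma$, every $\Psi\in V^\pm_\gamma$ and all $t$ with $\pm t\ge0$.
\end{lemma}

\begin{proof}
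We treat the upper sign; the lower follows on replacing $t$ by $-t$ and
$\Phi$ by $-\Phi$ in the scattering equation. The norm of $e\cdot f$ is
within a factor $\sqrt2$ of $\|e\|\|f\|$. So it suffices to bound the
increase of $\log(\|e\|\|f\|)$ for non-zero $e\in L^+_\gamma$ and
$f\in\tE_\gamma$.

Work in a parallel frame along $\gamma$ and put $M=i\Phi/h$ where $h\neq0$.
Then $M$ is Hermitian, $M^2=1$ and $\dot e=hMe$. By \eqref{bc} there are
$T,C_0>0$, independent of $\gamma$, with $\|\dot M\|\le C_0t^{-2}<2h$ for
$t\ge T$. On $[0,T]$ the derivative of $\log(\|e\|\|f\|)$ is at most
$2\sup h$. For $t\ge T$ let $c=(Me,e)/\|e\|^2\in[-1,1]$. Differentiating,
\[
 \frac{d}{dt}\log\|e\|=hc,\qquad
 \frac{d}{dt}\log\|f\|\le h,\qquad
 \dot c\ge 2h(1-c^2)-C_0t^{-2}.
\]
In particular $\dot c>0$ wherever $c=0$. If $c$ were ever non-negative it
would remain so, and $e$ could not tend to zero. Hence $c<0$, and
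\[
 \frac{d}{dt}\log(\|e\|\|f\|)\le h(1+c)\le h(1-c^2)
 \le\tfrac12\left(\dot c+C_0t^{-2}\right).
\]
The integral of the right hand side over any interval $[T,t]$ is at most
$\frac12(1+C_0/T)$.
\end{proof}

The second lemma is the decay estimate.

\begin{lemma}\label{decay}
Suppose that $\theta^\pm\in\Omega^{0,1}(Z,V^\pm)$ and
$\beta\in\Omega^0(Z,V)$ have compact support and that
$\theta^+-\theta^-=\deebar\beta$. Then $\phi(x)=\int_{P_x}\theta^+$
satisfies $\|\phi\|=O(1/\sn r)$.
\end{lemma}

\begin{proof}
Choose $R\ge1$ so that every line in the three supports meets the ball
$B(O,R)$, and let $r=r(x)>R$. For $\gamma\in P_x$ write $x=\gamma(t_0)$, and
let $P^\pm_x$ be the hemisphere on which $\pm t_0\ge0$. A line on the
equator $t_0=0$ misses the ball, so $\beta$ vanishes there. By Stokes's
theorem $\int_{P^-_x}\deebar\beta=0$, and so
\begin{equation}\label{caps}
 \phi(x)=\int_{P^+_x}\theta^++\int_{P^-_x}\theta^- .
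\end{equation}

If $\gamma\in P_x$ makes an angle $\alpha$ with the line $Ox$, the sine rule
gives $\sn r(\gamma(0))=\sn r\,\sin\alpha$. The integrands are therefore
supported in the two caps $\sin\alpha\le\sn R/\sn r$, whose total area is at
most $4\pi(\sn R/\sn r)^2$.

A unit tangent vector $v$ to $P_x$ at $\gamma$ corresponds to the Jacobi
field $\sn(t-t_0)\,v$, with $v$ extended by parallel transport. As
$|t_0|\le r$ and $r\ge1$, this field has $\|\cdot\|_Z$-length at most
$2\sn r$. The forms $\theta^\pm$ are bounded, so
$\theta^\pm(v)\in V^\pm_\gamma$ has norm $O(\sn r)$ at $\gamma(0)$. For
$\gamma\in P^\pm_x$, lemma \ref{growth} gives the same bound for its value
at $x$. Each integrand in \eqref{caps} is thus $O(\sn r)$ times the area
form, and $\|\phi(x)\|=O(\sn r)\cdot O((\sn r)^{-2})$.
\end{proof}

The third lemma is the maximum principle, applied after the usual device of
dividing by a positive solution of the scalar equation.

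\begin{lemma}\label{maxprin}
A solution $\phi$ of \eqref{laplace} with $\|\phi\|=O(1/\sn r)$ is zero.
\end{lemma}

\begin{proof}
Let $\Delta=\operatorname{div}\grad$. The function $u=r/\sn r$ is smooth and
positive and satisfies $\Delta u=-\lambda u$. (On $\R^3$ it is just $1$.)
Put $\xi=\phi/u$ and $Y=\grad\log u$. Equation \eqref{laplace} becomes
$\nabla^*\nabla\xi=2\nabla_Y\xi-\Phi^*\Phi\xi$, whence
\[
 (\Delta+2Y)\|\xi\|^2=2\|\nabla\xi\|^2+2\|\Phi\xi\|^2\ge0 .
\]
So the maximum of $\|\xi\|$ on any ball is attained on its boundary. Since
$\|\xi\|=O(1/r)$, we conclude that $\xi=0$.
\end{proof}

We can now prove the vanishing theorems.

\begin{theorem}\label{main}
For every $SU(2)$ monopole on $\R^3$ or $\Hyp$ we have $H^0(S,V^+(S))=0$.
That is, $H^0(S,\tE L(k-2))=0$ on $\R^3$, and $H^0(S,\tE L^m(k-1,-1))=0$ on
$\Hyp$.
\end{theorem}

\begin{proof}
Let $s\in H^0(S,V^+(S))$. This is a section of the sheaf
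$\cO(V^+(S))/\cO(V^+)$, in other words a principal part along $S$. We can
therefore cover $S$ by finitely many small open sets $U_i\subset Z$ and
represent $s$ on $U_i$ by a meromorphic section
\[
 \mu^+_i=\frac{e_+\cdot f}{\langle e_+,e_-\rangle}
\]
of $V^+$, with each $\mu^+_i-\mu^+_j$ holomorphic. Here $e_\pm$ are
holomorphic frames for $L^\pm$ on $U_i$, and $f$ is a holomorphic section of
$\tE\otimes\kappa$ on $U_i$.

The same principal part can be represented in $V^-$. Indeed, choose a
holomorphic section $g$ of $\tE$ on $U_i$ with $\langle g,e_-\rangle=1$.
Then $e_+=ae_-+\langle e_+,e_-\rangle g$ for a holomorphic function $a$, so
\[
 \mu^-_i=\mu^+_i-g\cdot f=\frac{a\,e_-\cdot f}{\langle e_+,e_-\rangle}
\]
takes values in $V^-$ and differs from $\mu^+_i$ by a holomorphic section of
$V$.

Choose smooth functions $\chi_i$, compactly supported in $U_i$, with
$\sum\chi_i=1$ near $S$. On $Z\setminus S$ put
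\[
 \mu^\pm=\sum\chi_i\mu^\pm_i,\qquad
 \theta^\pm=\deebar\mu^\pm,\qquad
 \beta=\mu^+-\mu^- .
\]
Near a point of $S\cap U_j$ the difference
$\mu^\pm-\mu^\pm_j=\sum\chi_i(\mu^\pm_i-\mu^\pm_j)$ is smooth. Hence
$\theta^\pm$ extends across $S$ as a smooth $\deebar$-closed form with values
in $V^\pm$. The section $\beta=\sum\chi_i(\mu^+_i-\mu^-_i)$ is also smooth
on $Z$. All three have compact support, and
$\theta^+-\theta^-=\deebar\beta$. By lemmas \ref{decay} and \ref{maxprin}
the Penrose transform of $\theta^+$ is zero. By proposition \ref{penrose},
$\theta^+=\deebar\nu$ for some $\nu\in\Omega^0(Z,V)$.

Now $G=\mu^+-\nu$ is holomorphic off $S$, and $G-\mu^+_j$ is holomorphic on
$U_j$. As $\mu^+_j$ takes values in $V^+$, the image of $G$ in $V/V^+$ has
no poles, so it vanishes by \eqref{nosections} and \eqref{bundles}. Thus $G$
is a holomorphic section of $V^+(S)$ on all of $Z$, and it restricts to $s$
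on $S$. But by \eqref{bundles} the subbundle $L^-\subset\tE$ gives an exact
sequence
\[
 0\to\kappa\to V^+(S)\to(L^-)^{-2}\kappa\to0 ,
\]
in which neither of the outer terms has a non-zero global section. Hence
$G=0$, and so $s=0$.
\end{proof}

\section{Further remarks}

\begin{remark}
The factor $1/\sn r$ in lemma \ref{decay} comes entirely from the geometry
of lines. The monopole enters the estimate only through the bound of lemma
\ref{growth}. This is why the mass and the singularities of $S$ play no
part, and why one argument serves for both geometries.
\end{remark}

\begin{remark}
If $\hat N$ is the normal bundle of the lifted spectral curve of a
hyperbolic monopole, theorem \ref{main} says that
$H^0(S,\hat N(-1,-1))=0$. The pluricomplex structures of \cite{BS} require
in addition that $H^0(S,\hat N(-2,0))=0$. That is a separate statement,
which we do not address here.
\end{remark}

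\begin{thebibliography}{9}

\bibitem{A} M.~F. Atiyah. Magnetic monopoles in hyperbolic spaces. In
\emph{Vector bundles on algebraic varieties (Bombay, 1984)}, pages 1--33.
Tata Inst. Fund. Res., 1987.

\bibitem{BS} R.~Bielawski and L.~Schwachh\"ofer. Pluricomplex geometry and
hyperbolic monopoles. \emph{Comm. Math. Phys.}, 323:1--34, 2013.
arXiv:1104.2270.

\bibitem{H80} N.~J. Hitchin. Linear field equations on self-dual spaces.
\emph{Proc. Roy. Soc. London Ser. A}, 370:173--191, 1980.

\bibitem{H82} N.~J. Hitchin. Monopoles and geodesics.
\emph{Comm. Math. Phys.}, 83:579--602, 1982.

\bibitem{H83} N.~J. Hitchin. On the construction of monopoles.
\emph{Comm. Math. Phys.}, 89:145--190, 1983.

\bibitem{MNS} M.~K. Murray, P.~Norbury and M.~A. Singer. Hyperbolic monopoles
and holomorphic spheres. \emph{Ann. Global Anal. Geom.}, 23:101--128, 2003.
arXiv:math/0111202.

\bibitem{MS} M.~K. Murray and M.~A. Singer. Spectral curves of non-integral
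hyperbolic monopoles. \emph{Nonlinearity}, 9:973--997, 1996.

\bibitem{N06} O.~Nash. \emph{Differential geometry of monopole moduli
spaces}. D.Phil. thesis, University of Oxford, 2006. arXiv:math/0610295.

\bibitem{N07} O.~Nash. A new approach to monopole moduli spaces.
\emph{Nonlinearity}, 20:1645--1675, 2007.

\end{thebibliography}
\end{document}
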